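\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Ascr{{\mathcal A}}
\def\Dscr{{\mathcal D}}
\def\Xscr{{\mathcal X}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\opp{{\mathrm{opp}}}
\def\r{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{corollarys}[lemmas]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\title[Strong generators and boundedness]{Strong generators and boundedness of families in noncommutative geometry}
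\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong generators, DG-algebras, boundedness, $A_\infty$-algebras}
\subjclass[2020]{Primary 14A22, 16E45, 18G80}

\begin{document}
\begin{abstract}
We show that proper DG-algebras with bounded Betti numbers and bounded
generation time, over all fields, are fibres of a single family over a
finitely generated ring. No smoothness is assumed. Each of them is
determined by an explicit number of its $A_\infty$-operations. In the smooth
case we also bound the length of the resolution of the diagonal in terms of
the generation time and the cohomological amplitude. It follows that
boundedness of a collection of smooth proper DG-algebras can be read off from
their triangulated categories.
\end{abstract}
\maketitle

\section{Introduction and motivation}
All DG-algebras below are unital and $\ZZ$-graded. They are defined over a
field $k$, except when a commutative base ring is mentioned. A DG-algebra $A$
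is \emph{proper} if it is a perfect complex over the base. It is
\emph{smooth} if it is a perfect module over $A^e=A^\opp\otimes A$.

Bondal and Van den Bergh \cite{BV} introduced strong generation as a
finiteness condition for noncommutative schemes. Let $\langle E\rangle_n$
consist of the summands of $n$-fold extensions of finite sums of shifts of
$E$. The object $E$ is a strong generator if $\langle E\rangle_n$ is the whole
category for some $n$. They proved that an Ext-finite Karoubian category with
a strong generator is saturated, and that smooth proper varieties and their
noncommutative projective analogues have strong generators. We will need to
keep track of the numbers involved.

\begin{definition}
A proper DG-algebra $A$ is \emph{$n$-regular} if
$\Perf(A)=\langle A\rangle_n$. It is \emph{regular} if it is $n$-regular for
some $n$. For positive integers $a,b,n$ we say that $A$ is \emph{of type
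$(a,b,n)$} if it is $n$-regular, $H^i(A)=0$ for $|i|>a$, and
$\dim H^\ast(A)\le b$.
\end{definition}

A category to which the theorem of Bondal and Van den Bergh applies, and which
has a $k$-linear DG-enhancement, is of the form $\Perf(A)$ for such an $A$.
The type depends only on the triangulated category and the generator.

One may ask whether these categories are objects of algebraic geometry in the
most basic sense: are they given by finitely many equations in finitely many
parameters? A priori they are not, since the minimal model of $A$ has
infinitely many operations $m_2,m_3,\ldots$. For smooth algebras one has the
following results of To\"en.

\begin{theorem}[\cite{To1,To2}]\label{toen}
Let $A$ be smooth and proper over $k$. Then $A$ is obtained by base change from
a smooth proper DG-algebra over a finitely generated subring of $k$. Among
smooth proper algebras with given bounds on the Betti numbers and on the
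length of a free resolution of the diagonal bimodule, $A$ is determined by a
bounded number of the $m_j$.
\end{theorem}

These results rest on the fact that smooth proper algebras are homotopically
finitely presented \cite{TV}. This is not available for regular algebras,
because finite presentation implies smoothness. Smooth proper algebras are
regular, by the diagonal argument of \cite[\S3.4]{BV}, but the converse
already fails for an inseparable field extension.

Our main result is that strong generation is enough, and that the integer $n$
controls the moduli. By a \emph{family} we mean a proper DG-algebra $\Ascr$
over a finitely generated commutative ring $R$. Its \emph{fibres} are the
DG-algebras quasi-isomorphic to $\Ascr\otimes^L_Rk$, where $R\r k$ is a
homomorphism to a field.

\begin{theorem}\label{main}
Fix $a,b,n$.
\begin{enumerate}
\item There is a family whose fibres include every DG-algebra of type
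$(a,b,n)$ over every field.
\item There is a smooth family whose fibres include every smooth DG-algebra of
type $(a,b,n)$ over every field. Conversely, all fibres of a smooth family
have a common type.
\end{enumerate}
\end{theorem}

In (1) we do not claim that all fibres of the family are regular. The theorem
is deduced from the following statements about a single algebra.

\begin{theorem}\label{single}
Let $A$ be of type $(a,b,n)$ over $k$, with minimal model $(H,m_\ast)$.
\begin{enumerate}
\item If $(H,m'_\ast)$ is any minimal unital $A_\infty$-algebra such that
$m'_j=m_j$ for $j\le 36an^2$, then it is quasi-isomorphic to $A$.
\item $A$ is obtained by base change from a proper DG-algebra over a finitely
generated subring of $k$.
\item If $A$ is smooth, then $A\in\langle A^e\rangle_{5an^2}$.
\end{enumerate}
\end{theorem}

Part (3) is a quantitative converse to the diagonal argument. A bound for the
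resolutions of individual objects gives a bound for a functorial resolution.

Since the type does not depend on the enhancement, Theorem \ref{main} has the
following consequence.

\begin{corollary}
Let $\Dscr$ be a Karoubian Ext-finite triangulated category with a strong
generator $E$. The algebras $\RHom(E,E)$, computed in all $k$-linear
DG-enhancements of $\Dscr$, are fibres of one family. If $k$ is finite, then
$\Dscr$ has finitely many enhancements up to quasi-equivalence.
\end{corollary}

The method is as follows. An $A_\infty$-algebra concentrated in degrees
$[-w,0]$ has no operations beyond $m_{w+2}$, for degree reasons. So all
difficulties come from the positive cohomology of $A$. By killing it we obtain
a module $P$ whose endomorphism algebra $\Lambda$ has no positive cohomology,
and $A$ can be recovered from $\Lambda$. In general $P$ is not compact, and its
construction takes infinitely many steps. But strong generation implies that
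$P$ is a twisted complex of bounded length. Hence $\Lambda$ only depends on
boundedly many operations of $A$.

To work over a finitely generated ring we need a bound on the length which
survives specialization. We get it by using $\Lambda$ a second time, to
approximate the diagonal bimodule by perfect bimodules.

\medskip

The module $P$ is not new. It lies in the heart of a compactly generated
weight structure in the sense of Pauksztello \cite{Pa}. Levy \cite{Le} and
Levy--Sosnilo \cite{LS} use such modules to reduce questions in $K$-theory to
connective rings. The approximations in \S\ref{secapprox} are modelled on
Neeman's approximable categories \cite{Ne}. Twisted complexes over
$A_N$-algebras were developed by Rizzardo and Van den Bergh \cite{RV}.

\medskip

We do not settle whether a regular proper DG-algebra over a perfect field has
to be smooth. This is known when there is no positive cohomology \cite{RS}.
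The results above are obtained without answering that question.

\medskip

Modules are right modules unless stated otherwise, and tensor products over
DG-algebras are derived. For a complex $M$ we write $\sup M$ and $\inf M$ for
the supremum and infimum of the degrees in which it has cohomology. We write
$M^\ast$ for the $k$-dual, and $M^{(\NN)}$ for a countable direct sum of copies
of $M$.

\section{Strong generators and connective algebras}
Throughout \S\S2--4, $A\neq 0$ is a DG-algebra of type $(a,b,n)$. We put
$c=(n-1)(a-1)$. Duality of perfect modules shows that $A^\opp$ has the same
type.

\subsection{The bar resolution}
We use the ghost lemma \cite{Ch} in the following form. Let $\Xscr$ be a class
of objects. Suppose that each of $r$ composable maps is annihilated by
$\Hom(X,-)$ for all $X\in\Xscr$. Then their composition is annihilated by
$\Hom(E,-)$ whenever $E$ is a summand of an $r$-fold extension of objects of
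$\Xscr$.

Define a bimodule $Y$ by the triangle
\[
A\otimes_kA\r A\xrightarrow{\eta}Y\r
\]
and let $Y^r$ be its $r$-th tensor power over $A$. The maps
$Y^j\otimes\eta:Y^j\r Y^{j+1}$ compose to $\eta^r:A\r Y^r$. Let $B_r$ be the
fibre of $\eta^r$, and put $\bar A=A/k$. As a left module $Y^j$ is isomorphic
to $A\otimes_k\bar A[1]^{\otimes j}$. So $Y^j$ has finite dimensional
cohomology, and $B_r$ is an $r$-fold extension of the free bimodules
\begin{equation}\label{bar}
A\otimes_k\bar A[1]^{\otimes j}\otimes_kA,\qquad 0\le j<r.
\end{equation}
For every module $M$ the map $M\r M\otimes_AY$ is zero on cohomology.

\begin{lemmas}\label{tor}
Let $M$ be a right module and $N$ a left module.
\begin{enumerate}
\item The map $M\otimes_AN\r M\otimes_AY^n\otimes_AN$ is zero on cohomology.
\item We have
\begin{align*}
\sup(M\otimes_AN)&\le\sup M+\sup N+c,\\
\inf(M\otimes_AN)&\ge\inf M+\inf N-(n-1)(a+1).
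\end{align*}
\item If $H^\ast(M)$ is finite dimensional, then $M$ is a summand of
$M\otimes_AB_n$. In particular it is perfect.
\end{enumerate}
\end{lemmas}
\begin{proof}
(1) Since $N$ is a filtered homotopy colimit of perfect modules, we may assume
that it is perfect. Then $-\otimes_AN=\RHom_A(N^\vee,-)$ with
$N^\vee\in\langle A\rangle_n$, and the ghost lemma applies.

(2) By (1), $H^\ast(M\otimes_AN)$ is a quotient of
$H^\ast(M\otimes_AB_n\otimes_AN)$. Now use \eqref{bar}, and the fact that
$\bar A[1]$ has cohomology in degrees $[-a-1,a-1]$.

(3) Put $M'=M\otimes_AY^n$. We have $M'\cong M'^{\ast\ast}$, and so
$\Hom(-,M')=H^0(-\otimes_AM'^\ast)^\ast$. By (1) the map
$\Hom(M',M')\r\Hom(M,M')$ is zero. Hence $M\r M'$ is zero.
\end{proof}

The last assertion of (3) is the DG version of \cite[Theorem 1.3]{BV}.

\subsection{A projective generator}
Put $P_0=A$, and let $P_{i+1}$ be the cone of the evaluation map
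\[
\bigoplus_{t\ge1}H^t(P_i)\otimes_kA[-t]\r P_i.
\]
The $P_i$ are perfect. We define $P=(\hocolim P_i)^{(\NN)}$.

\begin{lemmas}\label{projective}
The module $P$ has the following properties.
\begin{itemize}
\item[(P1)] $\sup P\le0$ and $P\cong P^{(\NN)}$.
\item[(P2)] If $\sup X\le0$, then $\Hom(P,X[j])=0$ for $j>0$.
\item[(P3)] If $\sup X\le0$ and $H^0(X)$ is countably generated, then some map
$P\r X$ is surjective on $H^0$.
\end{itemize}
Moreover $\inf P\ge-a$, and $P$ is a summand of $P\otimes_AB_{2n}$.
\end{lemmas}
\begin{proof}
(P1) is clear. The cone of $P_i\r P_{i+1}$ is a sum of modules $A[-t]$ with
$t\ge0$. This gives $\inf P\ge-a$.

Let $\sup X\le0$. For $t\ge0$ and $j>0$ we have $\Hom(A[-t],X[j])=0$. Hence
$\Hom(P_i,X[j])=0$ for $j>0$, and $\Hom(P_{i+1},X)\r\Hom(P_i,X)$ is surjective.
The Milnor sequence gives (P2). It also shows that every element of $H^0(X)$
extends to $\hocolim P_i$, which gives (P3).

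Finally, $P$ is the cone of a map between direct sums of objects of
$\langle A\rangle_n$. So it is a summand of a $2n$-fold extension of sums of
shifts of $A$. By the ghost lemma $P\r P\otimes_AY^{2n}$ is zero.
\end{proof}

\begin{lemmas}\label{resolution}
$A[a]$ is an iterated extension of finite sums of copies of
$P,P[1],\ldots,P[a]$, with one term for each shift.
\end{lemmas}
\begin{proof}
Put $X_0=A[a]$. Using (P3), choose triangles $X_{j+1}\r P\r X_j\r$ in which the
second map is surjective on $H^0$. By induction, each $X_j$ has countably
generated cohomology and $\sup X_j\le0$.

If $\sup X\le0$, then (P2) gives
\[
\Hom(X_a,X[1])\cong\Hom(X_0,X[a+1])=H^1(X)=0.
\]
Taking $X=X_{a+1}$, we find $P\cong X_a\oplus X_{a+1}$. By (P1) and the
Eilenberg swindle, $X_a\oplus P\cong P$. Now replace $P\r X_{a-1}$ by the map
$P\oplus P\r X_{a-1}$ which vanishes on the second summand. Its fibre is
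isomorphic to $P$, and this ends the resolution.
\end{proof}

\section{Approximation of the diagonal}
\subsection{Factoring the bar tower}
Let $\Lambda=\tau_{\le0}\RHom_A(P,P)$ and $P'=\RHom_A(P,A)$. By (P1) and (P2)
the map $\Lambda\r\RHom_A(P,P)$ is a quasi-isomorphism, and $\sup P'\le a$. The
evaluation map $\RHom_A(P,X)\otimes_\Lambda P\r X$ is an isomorphism for $X=P$.
By Lemma \ref{resolution} it is an isomorphism for $X=A$. Thus
\begin{equation}\label{morita}
P'\otimes_\Lambda P\cong A\qquad\text{in }D(A^e).
\end{equation}
Put $c'=a+3c$.

\begin{lemmas}\label{tore}
For all bimodules $Z,Z'$ we have
$\sup(Z\otimes_{A^e}Z')\le\sup Z+\sup Z'+c'$.
\end{lemmas}
\begin{proof}
By \eqref{morita},
\[
Z\otimes_{A^e}Z'\cong A\otimes_{A^e}(Z\otimes_AZ')\cong
\Lambda\otimes_{\Lambda^e}(P\otimes_AZ\otimes_AZ'\otimes_AP').
\]
Since $\Lambda$ lives in degrees $\le0$, the functor
$\Lambda\otimes_{\Lambda^e}-$ does not increase $\sup$. Apply Lemma
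\ref{tor}(2) three times.
\end{proof}

\begin{propositions}\label{factor}
For every $m\ge1$ the map $\eta^{mn}:A\r Y^{mn}$ factors through a bimodule
$C_m$ with $\sup C_m\le a-m$.
\end{propositions}
\begin{proof}
Call a bimodule \emph{decomposable} if it has the form $N\otimes_kM$, with $N$
an arbitrary left module and $M$ an arbitrary right module. We claim that
\begin{equation}\label{decomposable}
\Hom_{A^e}(N\otimes_kM,Y^j)\r\Hom_{A^e}(N\otimes_kM,Y^{j+n})
\end{equation}
is zero. If $M,N$ are perfect, then
$\RHom_{A^e}(N\otimes_kM,Z)=N^\vee\otimes_AZ\otimes_AM^\vee$. So the claim is
Lemma \ref{tor}(1) for the modules $N^\vee\otimes_AY^j$ and $M^\vee$. In
general, since the $Y^j$ have finite dimensional cohomology,
\eqref{decomposable} is dual to
\[
H^0(M\otimes_A(Y^{j+n})^\ast\otimes_AN)\r H^0(M\otimes_A(Y^j)^\ast\otimes_AN).
\]
This map is compatible with filtered homotopy colimits in $M$ and $N$. The
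claim follows.

The bar construction over $\Lambda$ has an exhaustive filtration. By
\eqref{morita} this is a filtration of the bimodule $A$, with quotients
\[
P'\otimes_k\Lambda^{\otimes j}\otimes_kP[j],\qquad j\ge0.
\]
Taking the first $m$ of them, we get a triangle $E_m\r A\r C_m\r$. Here $E_m$
is an $m$-fold extension of decomposable bimodules, and $\sup C_m\le a-m$. By
the claim and the ghost lemma, the composition $E_m\r A\r Y^{mn}$ is zero.
\end{proof}

\begin{corollarys}
Each Hochschild cohomology group $\HH^i(A)$ is finite dimensional. Its
dimension is bounded in terms of $a,b,n,i$.
\end{corollarys}
\begin{proof}
We have $\RHom_{A^e}(C_m,A)=(C_m\otimes_{A^e}A^\ast)^\ast$. By Lemma \ref{tore},
$\Hom(C_m,A[i])=0$ for $m>2a+c'+i$. For such $m$, Proposition \ref{factor}
shows that $\HH^i(A)$ embeds in $\Hom(B_{mn},A[i])$. Now use \eqref{bar}.
\end{proof}

\subsection{The smooth case}
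\begin{proof}[Proof of Theorem \ref{single}(3)]
Put $A^!=\RHom_{A^e}(A,A^e)$. Since $A$ is proper, we have
$A^!\cong(A^\ast\otimes_AA^\ast)^\ast$. Lemma \ref{tor}(2) gives
$\sup A^!\le2a+(n-1)(a+1)$.

If $A$ is smooth, then $\RHom_{A^e}(A,C_m)=C_m\otimes_{A^e}A^!$. By Lemma
\ref{tore} this complex has no cohomology above degree
\[
(a-m)+2a+(n-1)(a+1)+c'=4an-2(n-1)-m.
\]
Take $m=5an$. Then $\Hom(A,C_m)=0$, and Proposition \ref{factor} gives
$\eta^{5an^2}=0$. Thus $B_{5an^2}\r A$ has a section.
\end{proof}

\subsection{Approximation by perfect bimodules}\label{secapprox}
We now drop the assumption of smoothness again.

Let $\Dscr^{\le t}$ be the class of bimodules $Z$ such that $\Hom(Z,W)=0$
whenever $\inf W>t$. It contains the semifree bimodules with generators in
degrees $\le t$. Conversely, let $Z$ be any bimodule. By repeatedly adjoining
generators of degree $\le t$ we find such a semifree bimodule $Z'$ and a map
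$Z'\r Z$ whose cone $W$ has $\inf W>t$. If $Z\in\Dscr^{\le t}$, then
$W\in\Dscr^{\le t}$, and so $W=0$. Hence every object of $\Dscr^{\le t}$ is
isomorphic to such a semifree bimodule. In particular it has
$\sup\le t+2a$.

\begin{lemmas}\label{aisle}
If $\sup C\le t-c'$, then $C\in\Dscr^{\le t}$.
\end{lemmas}
\begin{proof}
Let $\inf W>t$. Put $W_0=W$ and $W_{j+1}=\cone(W_j\r W_j^{\ast\ast})$. The maps
$W_j\r W_j^{\ast\ast}$ are injective on cohomology. Hence $\inf W_j>t$, and all
maps in the tower
\[
\cdots\r W_2[-2]\r W_1[-1]\r W_0
\]
are zero on cohomology. So the homotopy limit of the tower is zero.

By Lemma \ref{tore} the complex
$\RHom(C,W_j^{\ast\ast})=(C\otimes_{A^e}W_j^\ast)^\ast$ has cohomology only in
positive degrees. Therefore $\Hom(C,-)$ sends the maps of the tower to
isomorphisms. The Milnor sequence now gives $\Hom(C,W)=0$.
\end{proof}

\begin{propositions}\label{pseudo}
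For every $m$ there is a map $Q\r A$ of bimodules whose cone has $\sup\le-m$,
where $Q$ is a finite iterated extension of shifts of $A^e$.
\end{propositions}
\begin{proof}
Let $Z\in\Dscr^{\le t}$ have finite dimensional cohomology. We show that some
map from a finitely generated semifree bimodule to $Z$ has its cone in
$\Dscr^{\le t-1}$. This cone again has finite dimensional cohomology. Since
$A\in\Dscr^{\le a+c'}$ by Lemma \ref{aisle}, the proposition then follows by
iteration.

By Lemmas \ref{tor}(2) and \ref{aisle}, we have
$Z\otimes_AC_r\in\Dscr^{\le t-1}$ for large $r$. Fix such an $r$. By Lemma
\ref{tor}(3), $Z$ is perfect as a left module. So $Z\otimes_AB_{rn}$ is a
perfect bimodule.

Represent $Z$ by a semifree bimodule with generators in degrees $\le t$. By
compactness, $Z\otimes_AB_{rn}\r Z$ factors through a sub-bimodule $Z'$ spanned
by finitely many of the generators. Therefore $Z\r Z/Z'$ factors through
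$Z\otimes_A\eta^{rn}$, and hence through $Z\otimes_AC_r$.

Let $\inf W>t-1$. It follows that $\Hom(Z/Z',W)\r\Hom(Z,W)$ is zero. This map
is also injective, because $Z'[1]\in\Dscr^{\le t-1}$. Thus
$Z/Z'\in\Dscr^{\le t-1}$.
\end{proof}

We will use this result in the following form. The point is that $q$ depends
neither on $B$ nor on $X$.

\begin{propositions}\label{uniform}
For every $m\ge1$ there is an integer $q=q(m)\ge1$ with the following property.
Let $B$ be an ordinary associative $k$-algebra, and let $X$ be a perfect
$A\otimes_kB$-module with $\sup X\le s$. Then there is a map $E\r X$ whose cone
has $\sup\le s-m$, where $E$ is an iterated extension of at most $q$ modules of
the form $(A\otimes_kB)^r[-j]$, with $r$ finite and $|j-s|\le q$.
\end{propositions}
\begin{proof}
Choose $Q\r A$ as in Proposition \ref{pseudo}, such that the cone has
$\sup\le-m-c$. Choose $p\ge1$ such that $Q$ is an extension of at most $p$
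bimodules $A^e[-j]$ with $|j|\le p$. By Lemma \ref{tor}(2) the cone of
$X\otimes_AQ\r X$ has $\sup\le s-m$. So it is enough to approximate
$X\otimes_AQ$.

As $A$ is proper, $X$ is perfect over $B$. It is therefore represented over $B$
by a complex of finitely generated free modules in degrees $\le s$. It follows
that $X\otimes_AQ$ is an extension of at most $p$ modules $V\otimes_kA$, where
each $V$ is a complex of finitely generated free $B$-modules in degrees
$\le s+p$.

Let $X'$ be an extension of $i$ such modules, and let $t\in\ZZ$. We claim that
there is a map $E\r X'$ whose cone has $\sup\le t$, where $E$ is an extension
of $i$ modules $(\sigma_{>t'}V)\otimes_kA$ with $t'\ge t-ia$. Here $\sigma$ is
the stupid truncation.

For $i=1$ we take $t'=t-a$. In general, write
$X_1\r X'\r V\otimes_kA\r$ and put $E_2=(\sigma_{>t-a}V)\otimes_kA$. By
induction there is a triangle $E_1\r X_1\r D_1\r$ with $\sup D_1\le t-a$. Then
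$\Hom(E_2,D_1[1])=0$, so $E_2\r X_1[1]$ lifts to $E_1[1]$. Let $E$ be the fibre
of a lift. The $3\times3$ lemma gives a map $E\r X'$ whose cone is an extension
of $D_1$ and $(\sigma_{\le t-a}V)\otimes_kA$. This proves the claim.

Take $t=s-m$. All the truncated complexes then lie in degrees
$(s-m-pa,s+p]$. So $q=p(m+pa+p)$ works.
\end{proof}

\section{Finitely many operations}
\subsection{Truncated twisted complexes}\label{sectw}
For $A_\infty$-algebras and twisted complexes we refer to \cite{LH,Se}. Units
are strict. Let $R$ be a commutative ring. An $A_\infty$-algebra over $R$ whose
cohomology has a finite basis containing $1$ has a minimal model. We pass
freely between such minimal models and proper DG-algebras.

Let $H$ be a graded $R$-module in degrees $[-a,a]$, with a finite homogeneous
basis containing $1$. A \emph{minimal $A_N$-structure} on $H$ consists of unital
operations $m_1=0,m_2,\ldots,m_N$, where $m_j$ has degree $2-j$, which satisfy
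the Stasheff identities with at most $N$ inputs.

A \emph{twisted complex of length $\le\ell$} is a pair $X=(V,\delta)$. Here
$V=V_1\oplus\cdots\oplus V_\ell$ is a sum of countably generated graded free
$R$-modules. The element $\delta\in\End_R(V)\otimes H$ has degree one, is
strictly triangular, and satisfies the Maurer--Cartan equation. We refer to the
basis elements of $V$ as the generators of $X$. Put
\[
\hom(X,X')=\Hom_R(V,V')\otimes H.
\]
The operation $m_j$ on twisted complexes is obtained by inserting the
$\delta$'s in all possible ways. In length $\le\ell$ it involves only the
operations $m_i$ of $H$ with $i<(j+1)\ell$. So twisted complexes of length
$\le\ell$ form an $A_r$-category if $(r+1)\ell\le N$
\cite[\S6.2]{RV}. For $r\ge3$ we can form the homotopy category.

We write $H$ for the twisted complex $(R,0)$. The cohomology of $X$ means that
of the complex $\hom(H,X)=V\otimes H$. Provided the lengths stay in the
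permitted range, the following facts hold as usual.
\begin{itemize}
\item A closed map of degree zero has a cone. Its length is at most the sum of
the two lengths, and it gives long exact sequences in both variables of $\hom$.
\item Countable direct sums exist and do not increase the length.
\item A closed map which is bijective on cohomology is a homotopy equivalence.
Indeed, by filtering $Z$ one sees that it induces a quasi-isomorphism on
$\hom(Z,-)$ for every $Z$.
\item Suppose $X$ is a summand of $E$ in the homotopy category. By the previous
fact, $X$ is isomorphic to the telescope $\cone(E^{(\NN)}\r E^{(\NN)})$ of the
corresponding idempotent.
\end{itemize}
If $H$ is the minimal model of $A$, then the homotopy category of all twisted
complexes is a full triangulated subcategory of $D(A)$. An $\ell$-fold extension
of modules $V_i\otimes_kA$ is represented by a twisted complex with
$V=\bigoplus V_i$.

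\subsection{Reconstruction}
The next lemma gives both existence and uniqueness of $A_\infty$-structures.

\begin{lemmas}\label{reconstruct}
Let $H$ be a minimal $A_N$-algebra over $R$ as above. Let $P$ be a twisted
complex of length $\le\ell$, the degrees of whose generators lie in an interval
of length $w-a$. Assume that:
\begin{enumerate}
\item $N\ge(w+4)\ell$ and $N\ge4(a+1)\ell$;
\item $\hom(P,P)$ has no positive cohomology;
\item $H$ is isomorphic to an iterated cone on $a+1$ terms, each of which is a
finite sum of shifts of $P$.
\end{enumerate}
Then there is an $A_\infty$-algebra $\Ascr$ over $R$, with cohomology $H$, which
has the following property. Let $R\r k$ be a flat map to a field, and let $H'$ be
an $A_\infty$-structure on $H\otimes_Rk$ which extends the given
$A_N$-structure. Then $H'$ is quasi-isomorphic to $\Ascr\otimes_Rk$.
\end{lemmas}
\begin{proof}
The graded module $\hom(P,P)$ vanishes below degree $-w$. By (1) it is an
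$A_{w+3}$-algebra. Its subcomplex
\[
\Lambda=\tau_{\le0}\hom(P,P)
\]
is closed under the operations, and lies in degrees $[-w,0]$. Put $m_j=0$ on
$\Lambda$ for $j>w+2$, as is forced by degrees. A Stasheff identity with $i$
inputs has degree $3-i$, so it holds trivially on $\Lambda$ for $i>w+3$. Thus
$\Lambda$ is an $A_\infty$-algebra.

A finite twisted complex $T$ over $\Lambda$ of length $\le a+1$ has a total
complex $\Tot T$. This is a twisted complex over $H$ of length $\le(a+1)\ell$.
By (1), totalization is defined on morphisms and commutes with $m_1$ and $m_2$.
By (2) and a finite filtration, the maps
$\hom(T,T')\r\hom(\Tot T,\Tot T')$ are quasi-isomorphisms.

Homotopic maps have isomorphic cones. So we can lift the cones in (3) one at a
time, and we find $T$ with $\Tot T\cong H$. Put $\Ascr=\hom(T,T)$. This is an
$A_\infty$-algebra because $\Lambda$ is one. Its cohomology is $H$.

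Now let $H'$ be as in the statement. Extension of scalars turns $P$ into a
twisted complex $P_k$ over $H'$. Consider the map
\[
\Lambda\otimes_Rk\r\hom_{H'}(P_k,P_k).
\]
It commutes with $m_j$ for $j\le w+2$, since these operations only involve the
$A_N$-structure. It commutes with $m_j$ for $j>w+2$, since the target vanishes
below degree $-w$. Hence it is a strict morphism of $A_\infty$-algebras. It
induces a strict morphism
\begin{equation}\label{compare}
\Ascr\otimes_Rk\r\hom_{H'}((\Tot T)_k,(\Tot T)_k).
\end{equation}
The homotopy equivalence between $\Tot T$ and $H$ also involves only the
$A_N$-structure. So it gives a homotopy equivalence between $(\Tot T)_k$ and
$H'$. Therefore the target of \eqref{compare} is quasi-isomorphic to $H'$ as an
$A_\infty$-algebra. Under these identifications \eqref{compare} induces the
identity of $H\otimes_Rk$ on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}(1)]
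Take $R=k$, and let $P$ be the module of Lemma \ref{projective}. It is a summand
of $P\otimes_AB_{2n}$. By \eqref{bar}, the latter is represented by a twisted
complex of length $2n$ with generators in degrees
\[
[-a-(2n-1)(a+1),\ (2n-1)(a-1)].
\]
This interval has length $4an-a$. Passing to the telescope doubles the length
of the complex and enlarges the interval by one. So we may take $\ell=4n$ and
$w=4an+1$.

Hypothesis (1) of Lemma \ref{reconstruct} holds for $N=36an^2$. Hypotheses (2)
and (3) hold by Lemmas \ref{projective} and \ref{resolution}. Hence $(H,m_\ast)$
and $(H,m'_\ast)$ are both quasi-isomorphic to the same algebra $\Ascr$.
\end{proof}

\subsection{Descent to a finitely generated ring}
Let $H$ be the minimal model of $A$. Fix a homogeneous basis containing $1$. For
a finitely generated subring $R\subset k$, let $H_R$ be the $R$-span of this
basis. We say that a statement holds \emph{for large $R$} if it holds whenever
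$R$ contains a certain finite subset of $k$. For instance, given $N$, the module
$H_R$ is an $A_N$-algebra for large $R$.

We will construct a projective generator over $H_R$. The one we already have
cannot be used, since it involves infinitely many elements of $k$.

Say that a twisted complex has \emph{size $\le L$} if it has length $\le L$, its
generators lie in degrees $[-L,L]$, and each homogeneous component of each $V_i$
is either zero or $R^{(\NN)}$.

\begin{lemmas}\label{transfer}
Fix $m,s,L$, and let $q=q(m)$ be as in Proposition \ref{uniform}. The following
holds for large $R$. For every twisted complex $X$ over $H_R$ of size $\le L$ with
$\sup X\le s$, there is a closed map $E\r X$ whose cone has $\sup\le s-m$. Here
$E$ has length $\le q$ and generators in degrees $[s-q,s+q]$, and its components
are zero or $R^{(\NN)}$.
\end{lemmas}
\begin{proof}
There are finitely many possibilities for the set of non-zero components of $X$.
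So we may fix this set. Then $\delta$ is described by finitely many elements of
the ring $\End_R(R^{(\NN)})$.

The complex $V\otimes H_R$ is a bounded complex of free modules. Hence
$\sup X\le s$ if and only if there is a map $h$ of degree $-1$ with $dh+hd=1$ in
degrees $>s$. The map $h$ is also described by finitely many elements of
$\End_R(R^{(\NN)})$. The Maurer--Cartan equation and the equation for $h$ are
finitely many noncommutative polynomial equations in all these elements. Their
coefficients lie in a finitely generated subring $R_0\subset k$. Let $B_0$ be the
associative $R_0$-algebra with these generators and relations.

Put $B=B_0\otimes_{R_0}k$. There is a tautological twisted complex $X_0$ of
finitely generated free $H\otimes_kB$-modules, and $\sup X_0\le s$. Apply
Proposition \ref{uniform} to it. We obtain a finite twisted complex $E_0$ over
$H\otimes_kB$ and a closed map $E_0\r X_0$ whose cone has $\sup\le s-m$. As a
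complex of $B$-modules this cone is bounded and consists of finitely generated
free modules. So it has a contracting homotopy in degrees $>s-m$.

The complex $E_0$, the map and the homotopy consist of finitely many elements of
$B$, subject to finitely many equations. Thus they are defined over
$B_0\otimes_{R_0}R$ for large $R$.

Now let $X$ be given over such an $R$. A choice of $h$ defines an $R$-algebra map
$B_0\otimes_{R_0}R\r\End_R(R^{(\NN)})$ which sends $X_0$ to $X$. The images of
$E_0$, of the map and of the homotopy give what we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}(2)]
Define, in this order,
\begin{gather*}
q_1=q(a),\qquad s=q_1+a,\qquad q_2=q(s+1),\\
\ell=s+2q_2+1,\qquad L=\ell+q_1+s.
\end{gather*}
All twisted complexes in this proof have length at most
$L'=(2a+5)2\ell+L+q_2$. Choose $N\ge4L'$ so large that Lemma
\ref{reconstruct}(1) holds for a complex of length $2\ell$ with generators in
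degrees $[-\ell-1,\ell]$. Then choose $R$ so large that $H_R$ is an
$A_N$-algebra, and that Lemma \ref{transfer} holds for $(a,s,L)$ and for
$(s+1,s,L)$.

Call $X$ \emph{projective} if $H^j\hom(X,Z)=0$ for all $j>0$ and all $Z$ of
length $\le L'$ with $\sup Z\le0$. A twisted complex with generators in degrees
$\ge0$ is projective.

\begin{step}
Let $X$ be projective of size $\le\ell$, with $\sup X\le s$. We kill its positive
cohomology without increasing the bound $s$.

Lemma \ref{transfer} with $m=a$ gives a map $E\r X$ whose cone $X'$ has
$\sup X'\le q_1$. The generators of $E$ have degree at least $s-q_1\ge1$. Next
choose a closed map
\[
\bigoplus_{j=1}^{q_1}H_R^{(\NN)}[-j]\r X'
\]
which is surjective on cohomology in degrees $1,\ldots,q_1$. Let $X''$ be its
cone. Then $X''$ has size $\le L$, and $\sup X''\le q_1-1+a\le s$. The map
$X\r X''$ is zero on positive cohomology.

In passing from $X$ to $X''$ we have only added generators of degree $\ge0$.
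Hence $X''$ is projective, and
\[
H^0\hom(X'',Z)\r H^0\hom(X,Z)
\]
is surjective whenever $\sup Z\le0$.
\end{step}

\begin{step}
We restore the bound on the size. Lemma \ref{transfer} with $m=s+1$ gives a map
$E\r X''$ whose cone $D$ has $\sup D\le-1$. Since $X''$ is projective,
$H^0\hom(X'',D)=0$. So $X''$ is a summand of $E$. It is therefore isomorphic to a
telescope of length $\le2q_2$, with generators in degrees $[s-q_2-1,s+q_2]$. This
telescope has size $\le\ell$.
\end{step}

\begin{step}
Start with $X_0=H_R^{(\NN)}$ and repeat Steps 1 and 2. The ring $R$ stays fixed.
We obtain a sequence $X_0\r X_1\r\cdots$ of projective twisted complexes of size
$\le\ell$. Let
\[
P=\cone\Bigl(\bigoplus_iX_i\r\bigoplus_iX_i\Bigr)^{(\NN)}
\]
be a countable sum of copies of its telescope. It has length $\le2\ell$, and its
generators lie in degrees $[-\ell-1,\ell]$.

The transition maps are zero on positive cohomology, so $P$ satisfies (P1). The
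surjectivity in Step 1 and the Milnor sequence give (P2) and (P3), for twisted
complexes of length $\le L'$. In particular $\hom(P,P)$ has no positive
cohomology.
\end{step}

\begin{step}
The proof of Lemma \ref{resolution} uses only (P1)--(P3) and the facts listed in
\S\ref{sectw}. We spell out how its triangles are assembled here. Let $F$ be the
fibre of a closed map $P\r X$. A closed map $Z\r F$ is the same as a closed map
$Z\r P$ together with an extension of $P\r X$ to $\cone(Z\r P)$. The cones of
$Z\r F$ and of $\cone(Z\r P)\r X$ agree up to shift. So one of these maps is a
homotopy equivalence if the other is.

Thus $H_R$ is isomorphic to an iterated cone on $a+1$ finite sums of shifts of
$P$. Lemma \ref{reconstruct} now gives an $A_\infty$-algebra $\Ascr$ over $R$ with
cohomology $H_R$. Since $k$ is flat over its subring $R$, the algebra
$\Ascr\otimes_Rk$ is quasi-isomorphic to $A$.\qedhere
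\end{step}
\end{proof}

\section{Boundedness}
\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $I$ be a set of representatives for all families. The product of two
families is a family over the product of their base rings, and it has all the
fibres of both.

Suppose that (1) is false. For each $i\in I$ choose an algebra $A_i$ of type
$(a,b,n)$, over a field $k_i$, which is not a fibre of $i$. For $i_0\in I$
consider the set of those $i$ whose fibres include all fibres of $i_0$. These sets
have the finite intersection property. Choose an ultrafilter containing them, and
use it to give a meaning to ``almost all $i$''. Then
\begin{equation}\label{avoid}
\text{for each family $i_0$, almost no $A_i$ is a fibre of $i_0$.}
\end{equation}

Let $K$ be the ultraproduct of the $k_i$. Almost all $A_i$ have the same Betti
numbers. Choose bases for their minimal models $H_i$. The structure constants then
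define a minimal $A_\infty$-algebra $H$ over $K$ with these Betti numbers.

We claim that $H$ is $n$-regular. Let $X$ be a finite twisted complex over $H$. It
is given by finitely many elements of $K$ subject to finitely many equations. So
it is the ultraproduct of twisted complexes $X_i$ over $H_i$. By Lemma
\ref{tor}(3) and \eqref{bar}, $X_i$ is a summand of a twisted complex of length
$n$ whose number of generators is bounded independently of $i$. The degrees of
these generators are bounded too. This complex, the two maps and the homotopy
which exhibit $X_i$ as a summand again amount to a bounded number of elements and
equations. They pass to the ultraproduct. Hence $X\in\langle H\rangle_n$, and the
claim follows.

By Theorem \ref{single}(2) we have $H\cong\Ascr\otimes_RK$, where $R\subset K$ is
finitely generated and $\Ascr$ is a minimal $A_\infty$-algebra, free of finite
rank over $R$. Let $f$ be an $A_\infty$-isomorphism $\Ascr\otimes_RK\r H$, and put
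$N=36an^2$. Enlarge $R$ so that $f_1,f_1^{-1},f_2,\ldots,f_N$ are defined over
$R$. Transport the structure of $\Ascr$ along $(f_1,\ldots,f_N,0,0,\ldots)$. After
this, $\Ascr$ and $H$ have the same structure constants for $m_2,\ldots,m_N$.

The ring $R$ is finitely presented over $\ZZ$. So the inclusion $R\r K$ is induced
by homomorphisms $R\r k_i$, defined for almost all $i$. For almost all $i$, the
algebras $\Ascr\otimes_Rk_i$ and $H_i$ have the same $m_2,\ldots,m_N$. By Theorem
\ref{single}(1) they are quasi-isomorphic. This contradicts \eqref{avoid}.

(2) We repeat the argument with smooth families and smooth $A_i$. Put $d=5an^2$.
In terms of the minimal model, the bimodule $B_d$ is the truncated bar
construction
\[
B_d(H_i)=\bigoplus_{j<d}H_i\otimes\bar H_i[1]^{\otimes j}\otimes H_i.
\]
This is an $A_\infty$-bimodule of fixed finite dimension, whose operations are
given by universal formulas. By the proof of Theorem \ref{single}(3), there is a
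morphism of $A_\infty$-bimodules $H_i\r B_d(H_i)$ whose composition with the
augmentation induces the identity on $H_i$.

Each component of this morphism is a finite array of scalars, and each defining
equation involves finitely many of them. Taking the ultraproduct componentwise, we
see that $H$ is a summand of $B_d(H)$. So $H$ is smooth. By Theorem \ref{toen} we
may take $\Ascr$ to be smooth over $R$. After inverting an element of $R$ its
cohomology is free, and we conclude as in (1).

Conversely, let $\Ascr$ be a smooth family. Its fibres have bounded Betti numbers
in a bounded range of degrees, because $\Ascr$ is a perfect complex. We have
$\Ascr\in\langle\Ascr^e\rangle_n$ for some $n$, and hence $A\in\langle A^e\rangle_n$
for every fibre $A$. If $M$ is a perfect $A$-module, then
$M=M\otimes_AA\in\langle M\otimes_kA\rangle_n\subset\langle A\rangle_n$.
\end{proof}

\subsection{Two counter examples}
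We first show that properness alone gives neither finite determinacy nor
boundedness. Let $H$ have basis $1,x,y$ in degrees $0,1,2$. Every sequence of
scalars $c_2,c_3,\ldots$ defines a minimal unital $A_\infty$-structure by
\[
m_j(x,\ldots,x)=c_jy.
\]
For degree reasons every such structure has this form. The least $j$ with
$c_j\neq0$ is invariant under $A_\infty$-isomorphisms. So the formal algebra is not
determined by any finite number of its operations.

Moreover this invariant takes only finitely many values in a family. Indeed, after
stratifying the base we may assume that the cohomology is free. The $c_j$ are then
elements of a noetherian ring, and the ideals $(c_2,\ldots,c_j)$ become stationary.
Hence these three dimensional algebras are not all fibres of one family.

Finally, Theorem \ref{single}(3) fails without properness. Let $A$ be the quantum
torus with invertible generators $x_1,\ldots,x_d$ and relations
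$x_ix_j=q_{ij}x_jx_i$. Assume that the $q_{ij}$ with $i<j$ are multiplicatively
independent. Then $A$ is noetherian of global dimension one \cite{MP}. So
$\Perf(A)=\langle A\rangle_2$, and $A$ is concentrated in degree zero. On the other
hand, the Koszul resolution shows that $A$ is smooth and has projective dimension
$d$ as a bimodule. Thus $A\notin\langle A^e\rangle_d$, and $d$ is arbitrary.

\end{document}
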